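\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\mx}{\mu_{\max}}
\newcommand{\mn}{\mu_{\min}}
\newcommand{\Lx}{L_{\max}}
\newcommand{\Ln}{L_{\min}}

\begin{document}

\title{Frobenius instability and the canonical degree of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much iterated Frobenius pull-back can destabilize a
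sheaf on a smooth polarized variety $X$ in characteristic $p>0$. The
optimal bound is half of the amount by which a finite cover can lower
the canonical degree of $X$. The same number is the optimal bound for
tensor products and the limit of $\mx(F^e_*\sO_X)$, and the slopes of
$\Omega^1_X$ determine it up to a factor $1-1/p$. In particular, the
converse of the Mehta--Ramanathan theorem on strong semistability
holds. We also classify the finite morphisms to $X$ whose direct image
preserves semistability.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and
let $(X,{\rm H})$ be a smooth polarized projective variety of
dimension $n$ over $k$, with absolute Frobenius morphism $F$.
Semistability will mean slope semistability. For a torsion free sheaf
$E$, write $\mx(E)$ and $\mn(E)$ for its extreme Harder--Narasimhan
slopes, ${\rm I}(E)$ for their difference, and
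$$\Lx(E)=\lim_{e\to\infty}\frac{\mx(F^{e*}E)}{p^e},\qquad
\Ln(E)=\lim_{e\to\infty}\frac{\mn(F^{e*}E)}{p^e}.$$
The failure of Frobenius to preserve semistability on $X$ is measured
by
$$\iota(X)=\sup_E\,\bigl(\Lx(E)-\mx(E)\bigr)
=\sup_E\,\bigl(\mn(E)-\Ln(E)\bigr),$$
where $E$ runs over torsion free sheaves of all ranks. Our purpose is
to compute this number for every $X$.

A \emph{cover} of $X$ is a finite surjective morphism $f:Y\to X$ from
a normal variety. Its \emph{canonical degree} is
$$\kappa(Y)=\frac{K_Y\cdot(f^*{\rm H})^{n-1}}{\deg f}.$$
The Hurwitz formula gives $\kappa(Y)\ge\kappa(X)$ for separable
covers, but an inseparable cover can lower $\kappa$. The main result
(Theorem \ref{formula}) is the formula
\begin{equation}\label{main1}
\iota(X)=\frac12\,\sup_Y\,\bigl(\kappa(X)-\kappa(Y)\bigr)
=\lim_{e\to\infty}\mx(F^e_*\sO_X).
\end{equation}
Moreover, $\iota(X)$ is the smallest constant for which
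$$\mx(E\otimes E')\le\mx(E)+\mx(E')+\iota(X)$$
holds for all $E$ and $E'$. Let $d(X)\ge0$ be the largest value of
$p^{-e}c_1(A)\cdot{\rm H}^{n-1}$ over all $e$ and all subsheaves
$A\subset F^{e*}\Omega^1_X$, the zero sheaf included. We prove
(Theorem \ref{twosided}) that
\begin{equation}\label{main2}
\Bigl(1-\frac1p\Bigr)\,d(X)\le 2\,\iota(X)\le d(X),
\end{equation}
and neither constant can be improved. Mehta and Ramanathan
\cite[Theorem 2.1]{MR} showed that semistable sheaves are strongly
semistable when $\mx(\Omega^1_X)\le0$. By \eqref{main2} their
condition is necessary. It is also necessary for the tensor product
theorem to hold on $X$ (Corollary \ref{converse}).

The proof goes through direct images. For a cover $f:Y\to X$, let
$\delta(f)$ be the supremum of $\mx(f_*W)-\mu(f_*W)$ over the
semistable sheaves $W$ on $Y$. We show (Theorem \ref{delta}) that
\begin{equation}\label{main3}
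-\tfrac12\Ln(f_*\sO_Y)\le\delta(f)\le-\Ln(f_*\sO_Y).
\end{equation}
It follows that $f_*$ preserves semistability exactly when the
separable part of $f$ is \'etale and
$\Ln(\Omega^1_{Y/X}/{\rm torsion})\ge0$ (Theorem \ref{class}). We do
not have an exact formula for a nonzero $\delta(f)$ in general. For
powers of Frobenius, \eqref{main1} gives the exact limit of
$\delta(F^e)$.

Our starting point is the paper of Sun \cite{Su}. He proved that $F_*$
preserves stability on curves of genus at least two. The case of line
bundles is due to Lange and Pauly \cite{LP}, and Mehta and Pauly
\cite{MP} obtained semistability independently. In higher dimension,
when $K_X\cdot{\rm H}^{n-1}\ge0$, Sun bounded ${\rm I}(F_*W)$ by
$p^{n-1}\rk(W)$ times the largest instability of the twists of $W$ by
truncated symmetric powers of $\Omega^1_X$; see also \cite{KS}. For
pull-backs, Shepherd-Barron \cite{SB2} and Sun \cite{Su1} gave bounds
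on curves, and Langer \cite{La} gave bounds in all dimensions. These
bounds grow linearly with the rank. Recently Jovinelly, Lehmann and
Riedl \cite{JLR} used the canonical class of purely inseparable covers
to show that, on a globally $F$-split variety, semistable sheaves are
strongly semistable and the tangent sheaf has no negative quotient.
This is the closest precedent for the case $\iota(X)=0$ of
\eqref{main1} and \eqref{main2}.

Here is the idea of the proof. On a curve, one bounds the instability
of $F^{e*}E$ by mapping $E$ to $F^e_*Q$, where $Q$ is the minimal
quotient of $F^{e*}E$, and by using that $F^e_*Q$ is semistable. In
higher dimension $F^e_*$ need not preserve semistability. We replace
$F^e$ by the smallest cover $f:Y\to X$ on which $Q$ is defined. This
cover goes back, in rank two, to Shepherd-Barron \cite{SB1}. Its
relative cotangent sheaf is always positive, whatever $\Omega^1_X$ may
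be, and this forces $f_*$ to preserve semistability. To see the latter
we apply the canonical filtration of \cite{JRXY} and \cite{Su} to the
algebra $f_*\sO_Y$ only, and let this algebra act on $f_*W$. For the
lower bound in \eqref{main2} we choose $Y$ with almost minimal
canonical degree, and show that the positive part of $\Omega^1_X$ maps
to zero in $\Omega^1_Y$.

Section 2 treats curves, where \eqref{main1} is a quick consequence of
\cite{MP} and \cite{Su}. It is not used later. Section 3 is about
direct images, and Section 4 proves \eqref{main1} and \eqref{main2}.

\section{The case of curves}

In this section $X$ is a curve of genus $g\ge1$, and $q=p^e$. By
Riemann--Roch, a vector bundle $W$ on $X$ satisfies
\begin{equation}\label{curve}
\mu(F^e_*W)=\frac{\mu(W)}{q}+\Bigl(1-\frac1q\Bigr)(g-1).
\end{equation}

\begin{prop}
Each of the three numbers in \eqref{main1} equals $g-1$.
\end{prop}

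\begin{proof}
Let $Q$ be the last Harder--Narasimhan quotient of $F^{e*}E$.
Adjunction gives a nonzero map $E\to F^e_*Q$, and $F^e_*Q$ is
semistable by \cite[Theorem 2.2]{Su}. Hence \eqref{curve} gives
$$\mn(E)-\frac{\mn(F^{e*}E)}{q}\le\Bigl(1-\frac1q\Bigr)(g-1),$$
and $\iota(X)\le g-1$. The bundle $F^e_*\sO_X$ is semistable of slope
$(1-1/q)(g-1)$, and its pull-back by $F^e$ maps onto $\sO_X$.
Therefore $\iota(X)=\lim\mx(F^e_*\sO_X)=g-1$. Finally, every cover has
positive genus, so $\kappa(Y)\ge0$, and the cover $F^e$ has canonical
degree $(2g-2)/q$.
\end{proof}

This argument already fails on $X\times{\mathbb P}^1$, where $F_*\sO$
is unstable. The covers which compute $\iota$ there are
$F^e\times{\rm id}$. So we have to study direct images under covers
other than Frobenius.

\section{Direct images under finite morphisms}

From now on $X$ has arbitrary dimension $n$, and $K=k(X)$. We ignore
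closed subsets of codimension at least two. Thus covers are smooth and
flat over each other, and torsion free sheaves are locally free. The
word \emph{sheaf} will mean a torsion free coherent sheaf, unless we
speak of relative differentials. We put $\mn(0)=\Ln(0)=+\infty$. On a
cover $f:Y\to X$ we normalize degrees by
$$\deg W=\frac{c_1(W)\cdot(f^*{\rm H})^{n-1}}{\deg f},$$
so that pull-back between covers preserves slopes and
$\kappa(Y)=\deg\Omega^1_Y$.

For $q=p^e$, let $Y^{1/q}$ be the normalization of $Y$ in
$k(Y)^{1/q}$. As a scheme it is $Y$, mapping to $Y$ by $F^e$. Under
this identification, degrees on $Y^{1/q}$ are $1/q$ times the degrees
on $Y$. We use three known facts.
\begin{itemize}
\item[(a)] Pull-back by a separable cover preserves semistability
(Galois descent).
\item[(b)] For a sheaf $E$ on $X$ and $q$ large, the
Harder--Narasimhan factors of the pull-back of $E$ to $X^{1/q}$ are
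strongly semistable, that is, all their Frobenius pull-backs are
semistable \cite[Theorem 2.7]{La}.
\item[(c)] Tensor products of strongly semistable sheaves on $X$ are
strongly semistable (\cite{RR}, \cite[Theorem 6.1]{La}).
\end{itemize}
Every cover of $Y$ is dominated by a separable cover of some
$Y^{1/q}$. So, by (a), $\Ln(W)$ is the infimum of $\mn$ over the
pull-backs of $W$ to all covers of $Y$. In particular $\Ln$ is
invariant under pull-back between covers. If $W\to W'$ is generically
surjective, then $\Ln(W')\ge\Ln(W)$. On a purely inseparable cover of
$X$, (b) and (c) give
\begin{equation}\label{Ltensor}
\begin{gathered}
\Ln(W\otimes W')\ge\Ln(W)+\Ln(W'),\\
\mx(\Sym^DW)\le D\,\Lx(W).
\end{gathered}
\end{equation}
For the second inequality, pull back until $W$ has strongly semistable
factors $W_i$. Then $\Sym^DW$ is filtered by the sheaves
$\bigotimes\Sym^{D_i}W_i$. Each of them is a quotient of the
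semistable sheaf $\bigotimes W_i^{\otimes D_i}$ and has the same
slope, so it is semistable.

We need a version of \eqref{Ltensor} in which only one factor is
pulled back by Frobenius. The proof follows the invariant theoretic
method of \cite{RR} and \cite{To}. It uses a filtration of Kronecker
modules, which is defined over the imperfect field $K$.

\begin{prop}\label{tensor}
For any sheaves $E$ and $N$ on $X$,
$$\mn(E\otimes N)\ge\mn(E)+\Ln(N).$$
\end{prop}

\begin{proof}
Let $B$ be the last Harder--Narasimhan quotient of $E\otimes N$. Some
Harder--Narasimhan factor $A$ of $E$ admits a nonzero map
$\varphi:N\otimes A\to B$. It suffices to show
\begin{equation}\label{AB}
\mu(B)-\mu(A)\ge\Ln(N).
\end{equation}
Let $r,a,b$ be the ranks of $N,A,B$. A basis of $N_K$ turns
$\varphi_K$ into a Kronecker module, that is, an $r$-tuple of linear
maps $A_K\to B_K$. Its submodules are the pairs of subspaces $(A',B')$
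with $\varphi(N_K\otimes A')\subset B'$. We give a nonzero pair the
slope $\theta=\dim A'/(\dim A'+\dim B')$.

We first prove \eqref{AB} when this Kronecker module is
$\theta$-semistable, for arbitrary nonzero sheaves $A$ and $B$. The
module stays semistable over every finite extension of $K$, because
its base change, viewed over $K$, is a direct sum of copies of it. So
it is semistable over $\overline K$. By King's criterion
\cite[Proposition 3.1]{Ki}, there is a homogeneous
${\rm SL}_a\times{\rm SL}_b$-invariant polynomial $P$ of degree $D>0$
on $r$-tuples of $b\times a$ matrices which does not vanish at
$\varphi_K$. We may take $P$ with coefficients in $k$, since
invariants commute with extension of the ground field. The expression
$$(v_1,\dots,v_r)\longmapsto
P\bigl(\varphi(v_1\otimes\cdot),\dots,\varphi(v_r\otimes\cdot)\bigr)$$
is a nonzero polynomial function of degree $D$ on $N^{\oplus r}$, with
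values in $(\det A)^{-D/a}\otimes(\det B)^{D/b}$. It therefore defines
a nonzero map
$$(\det A)^{D/a}\otimes(\det B)^{-D/b}\longrightarrow
\Sym^D\bigl((N^\vee)^{\oplus r}\bigr).$$
By \eqref{Ltensor}, $D(\mu(A)-\mu(B))\le-D\,\Ln(N)$, which is
\eqref{AB}.

Now let $A$ and $B$ be semistable and $\varphi\neq0$ be arbitrary.
Take the Harder--Narasimhan filtration of the Kronecker module, with
slopes $\theta_1>\dots>\theta_m$, and extend it to filtrations of $A$
and $B$ by saturated subsheaves. Let $A_i$, $B_i$ be the graded
pieces, of ranks $a_i$, $b_i$, and put
$w_i=\theta_ib_i=(1-\theta_i)a_i$. Then
\begin{equation}\label{pieces}
\theta_i\deg B_i-(1-\theta_i)\deg A_i\ge w_i\,\Ln(N).
\end{equation}
Indeed, if $a_ib_i\neq0$, this is the case just proved, applied to
$N\otimes A_i\to B_i$. Otherwise both sides are zero. Since the
$\theta_i$ decrease, summation by parts and the semistability of $B$
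and $A$ give
$$\sum_i\theta_i\bigl(\deg B_i-b_i\,\mu(B)\bigr)\le0,\qquad
\sum_i(1-\theta_i)\bigl(\deg A_i-a_i\,\mu(A)\bigr)\ge0.$$
Adding the inequalities \eqref{pieces}, we obtain
$$\Bigl(\sum_iw_i\Bigr)\bigl(\mu(B)-\mu(A)-\Ln(N)\bigr)\ge0.$$
If all $w_i$ were zero, then all $\theta_i$ would be $0$ or $1$, so
$(A_K,0)$ would be a submodule and $\varphi$ would vanish. This proves
\eqref{AB}.
\end{proof}

Let $f:Y\to X$ be a cover and $\sA=f_*\sO_Y$. For a sheaf $W$ on $Y$
one has $c_1(f_*W)=\rk(W)\,c_1(\sA)+f_*c_1(W)$. Duality for $f$ gives
\begin{equation}\label{duality}
(f_*W)^\vee\cong f_*(W^\vee\otimes\omega_Y\otimes f^*\omega_X^{-1}).
\end{equation}
The first identity, and then \eqref{duality} for $W=\sO_Y$, yield
\begin{equation}\label{slope}
\mu(f_*W)=\mu(W)+\mu(\sA),\qquad
\mu(\sA)=\frac{\kappa(X)-\kappa(Y)}{2}.
\end{equation}
Apply the definition of $\delta(f)$ to the Harder--Narasimhan factors
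of $W$, and dualize by \eqref{duality}. For every $W$ we get
\begin{equation}\label{both}
\begin{aligned}
\mx(f_*W)&\le\mx(W)+\mu(\sA)+\delta(f),\\
\mn(f_*W)&\ge\mn(W)+\mu(\sA)-\delta(f).
\end{aligned}
\end{equation}

\begin{lem}\label{upper}
We have $\delta(f)\le-\Ln(\sA)$. If $\Ln(\sA/\sO_X)>0$, then $f_*W$ is
stable for every stable $W$.
\end{lem}

\begin{proof}
Let $W$ be semistable and $E\subset f_*W$ the maximal destabilizing
subsheaf. The image of the multiplication $\sA\otimes E\to f_*W$ is an
$\sA$-submodule, so it equals $f_*S$ for a subsheaf $S\subset W$. By
Proposition \ref{tensor} and \eqref{slope},
$$\mu(E)+\Ln(\sA)\le\mu(f_*S)=\mu(S)+\mu(\sA)\le\mu(f_*W).$$

Suppose that $\Ln(\sA/\sO_X)>0$ and that $W$ is stable. Then
$\Ln(\sA)\ge0$, so $f_*W$ is semistable. Let $E\subset f_*W$ be a
nonzero proper saturated subsheaf of the same slope. Multiplication
induces a map $(\sA/\sO_X)\otimes E\to f_*W/E$, which vanishes by
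Proposition \ref{tensor}. Hence $E=f_*S$ with $\mu(S)=\mu(W)$ and
$\rk(S)<\rk(W)$, a contradiction.
\end{proof}

The finiteness of $\delta(f)$ shows that Proposition \ref{tensor} is
optimal for each $N$.

\begin{lem}\label{optimal}
For any sheaf $N$ on $X$,
$$\Ln(N)=\inf_E\,\bigl(\mn(E\otimes N)-\mn(E)\bigr).$$
\end{lem}

\begin{proof}
Call the infimum $t$. Then $t\ge\Ln(N)$ by Proposition \ref{tensor},
and $\mn(N^{\otimes m})\ge mt$ for all $m$. By (b) there are a cover
$f:X^{1/q}\to X$ and a strongly semistable quotient $Q$ of $f^*N$ of
slope $\Ln(N)$. The map $N^{\otimes m}\to f_*(Q^{\otimes m})$ is
nonzero. So (c) and \eqref{both} give
$$mt\le m\,\Ln(N)+\mu(f_*\sO)+\delta(f).$$
Divide by $m$ and let $m\to\infty$.
\end{proof}

\begin{thm}\label{delta}
Every cover $f:Y\to X$ satisfies \eqref{main3}.
\end{thm}

\begin{proof}
The upper bound is Lemma \ref{upper}. Let $E$ be a sheaf on $X$ and
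$Q$ the last Harder--Narasimhan quotient of $f^*E$. The nonzero map
$E\to f_*Q$ and the first line of \eqref{both} give
$$\mn(E)\le\mn(f^*E)+\mu(\sA)+\delta(f).$$
Since $E\otimes\sA=f_*f^*E$, the second line of \eqref{both} gives
$$\mn(E\otimes\sA)\ge\mn(f^*E)+\mu(\sA)-\delta(f)\ge\mn(E)-2\delta(f).$$
Lemma \ref{optimal} now shows that $\Ln(\sA)\ge-2\delta(f)$.
\end{proof}

Both constants in \eqref{main3} are optimal. A separable map
$f:{\mathbb P}^1\to{\mathbb P}^1$ of degree $m\ge2$ has
$\sA=\sO\oplus\sO(-1)^{m-1}$, so $\Ln(\sA)=-1$. By (a) and adjunction,
$\mx(f_*W)\le\mx(W)$, with equality for $W=\sO$. Thus
$\delta(f)=1-1/m$.

Write $\Omega_f$ for $\Omega^1_{Y/X}$ modulo torsion, and $\sI$ for
the kernel of the multiplication map $f^*\sA\to\sO_Y$. We have
$$f^*\sA=\sO_Y\oplus\sI,\qquad\sI\cong f^*(\sA/\sO_X),\qquad
\sI/\sI^2=\Omega^1_{Y/X}.$$
When $f$ is purely inseparable, $\sI$ is a nilpotent ideal. For $f=F$,
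its powers form the canonical filtration of \cite[Theorem 3.7]{Su}
with $W=\sO_X$, and $\sI^{n(p-1)+1}=0$.

\begin{lem}\label{radicial}
Let $f$ be purely inseparable, with $\sI^{m+1}=0$ and $m\ge1$. Then
$$\Ln(\sA/\sO_X)\ge\min_{1\le\ell\le m}\ell\,\Ln(\Omega_f).$$
\end{lem}

\begin{proof}
Let $h$ be a cover of $Y$ and $Q$ a nonzero semistable quotient of
$h^*\sI$. Take the largest $\ell$ for which $h^*\sI^\ell\to Q$ is
nonzero. As $\sI^\ell/\sI^{\ell+1}$ is a quotient of
$(\Omega^1_{Y/X})^{\otimes\ell}$, we get a nonzero map
$h^*\Omega_f^{\otimes\ell}\to Q$. By \eqref{Ltensor},
$\mu(Q)\ge\ell\,\Ln(\Omega_f)$.
\end{proof}

\begin{thm}\label{class}
Let $f:Y\to X$ be a cover, and let $X_s$ be the normalization of $X$
in the separable closure of $K$ in $k(Y)$. The following are
equivalent.
\begin{itemize}
\item[(i)] $f_*W$ is semistable for every semistable sheaf $W$ on $Y$.
\item[(ii)] $\Ln(f_*\sO_Y)\ge0$.
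\item[(iii)] $X_s\to X$ is \'etale and $\Ln(\Omega_f)\ge0$.
\end{itemize}
If $f$ is purely inseparable and $\Ln(\Omega_f)>0$, then $f_*$ also
preserves stability.
\end{thm}

\begin{proof}
Condition (i) says that $\delta(f)=0$, so it is equivalent to (ii) by
Theorem \ref{delta}.

Assume (ii). The sheaf $\Omega_f$ is a quotient of $f^*\sA$, so
$\Ln(\Omega_f)\ge0$. Let $\sB\subset\sA$ be the direct image of
$\sO_{X_s}$. For $q=p^e$ large we have $K\cdot k(Y)^q=k(X_s)$. The
$q$-th power map therefore gives a generically surjective map
$F^{e*}\sA\to\sB$, and $\mu(\sB)\ge0$. By \eqref{slope},
$\kappa(X_s)\le\kappa(X)$. Hence the ramification divisor of
$X_s\to X$ is zero, and this map is \'etale by purity of the branch
locus.

Assume (iii). Then $X_s$ is smooth. By Lemmas \ref{radicial} and
\ref{upper}, applied over $X_s$, the direct image under $Y\to X_s$
preserves semistability. The sheaf $\sB$ becomes trivial on a Galois
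closure of $X_s$, so $\Ln(\sB)=0$, and the direct image under
$X_s\to X$ preserves semistability too. This proves (i). The last
assertion follows from Lemmas \ref{radicial} and \ref{upper}.
\end{proof}

For comparison with \cite[Corollary 4.9]{Su}, take $f=F$ in
\eqref{both} and in Lemmas \ref{upper} and \ref{radicial}. With no
assumption on $K_X$, every sheaf $W$ on $X$ satisfies
$$p\cdot{\rm I}(F_*W)\le{\rm I}(W)
+2n(p-1)\max\{0,-\Ln(\Omega^1_X)\}.$$

\section{Instability in the higher dimensional case}

\begin{defn}
A cover $f:Y\to X$ is \emph{positive} if it is purely inseparable and
$\Ln(\Omega_f)>0$. In particular, the identity is positive.
\end{defn}

By Theorem \ref{class}, a positive cover has $\delta(f)=0$. The next
proposition says that positive covers account for all instability
under Frobenius.

\begin{prop}\label{flag}
For every sheaf $E\neq0$ on $X$ there is a positive cover $f:Y\to X$
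such that
$$\mn(E)-\Ln(E)\le\frac{\kappa(X)-\kappa(Y)}{2}.$$
\end{prop}

\begin{proof}
If $E$ is strongly semistable, take $Y=X$. Otherwise, by (b), the
pull-back of $E$ to some $X^{1/q}$ has a strongly semistable quotient
$Q'$ of slope $\Ln(E)$ whose kernel $S'$ satisfies $\Ln(S')>\mu(Q')$.
Let $G\to X$ be the Grassmann bundle of quotients of $E$ of rank
$\rk(Q')$. The quotient $Q'$ is a $K^{1/q}$-valued point of the
generic fibre $G_K$. Its image is a closed point of $G_K$. Let
$f:Y\to X$ be the normalization of $X$ in the residue field of this
point, which lies between $K$ and $K^{1/q}$.

Since $G$ is proper over $X$, we get an $X$-morphism $h:Y\to G$ in
codimension one. It gives an exact sequence
$$0\to S\to f^*E\to Q\to0$$
whose pull-back to $X^{1/q}$ has the terms $S'$ and $Q'$. The
differential
$$S\otimes Q^\vee=h^*\Omega^1_{G/X}\longrightarrow\Omega^1_{Y/X}$$
is generically surjective, because ${\rm Spec}\,k(Y)\to G_K$ is a
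closed immersion. By \eqref{Ltensor},
$$\Ln(\Omega_f)\ge\Ln(S')-\mu(Q')>0.$$
Thus $f$ is positive and $f_*Q$ is semistable. The nonzero map
$E\to f_*Q$ and \eqref{slope} give
$$\mn(E)\le\mu(f_*Q)=\Ln(E)+\frac{\kappa(X)-\kappa(Y)}2.\qedhere$$
\end{proof}

\begin{thm}\label{formula}
The number $\iota(X)$ is equal to each of the following.
\begin{itemize}
\item[(i)] The supremum of $\frac12(\kappa(X)-\kappa(Y))$ over all
covers, or over all positive covers, of $X$.
\item[(ii)] The limit of $\mx(F^e_*\sO_X)$ as $e\to\infty$.
\item[(iii)] The limit of $\delta(F^e)+\frac12\kappa(X)$ as
$e\to\infty$.
\item[(iv)] The supremum of $\mx(E\otimes E')-\mx(E)-\mx(E')$ over all
nonzero sheaves $E$, $E'$ on $X$.
\end{itemize}
\end{thm}

\begin{proof}
For the moment we allow the value $+\infty$; finiteness is part of
Theorem \ref{twosided}. Let $f:Y\to X$ be any cover, $W$ a sheaf on
$Y$, and $E$ the maximal destabilizing subsheaf of $f_*W$. The map
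$f^*E\to W$ is nonzero, so $\Ln(E)\le\mx(W)$. Hence
\begin{equation}\label{easy}
\mx(f_*W)\le\mx(W)+\iota(X).
\end{equation}
In particular
$$\frac{\kappa(X)-\kappa(Y)}2=\mu(f_*\sO_Y)\le\mx(f_*\sO_Y)\le\iota(X).$$
Together with Proposition \ref{flag}, this proves (i). It also proves
(ii), since $f_*\sO_Y\subset F^e_*\sO_X$ when $f$ is purely
inseparable and $e$ is large. By \eqref{easy},
$$\mx(F^e_*\sO_X)\le\delta(F^e)+\mu(F^e_*\sO_X)\le\iota(X),$$
and $\mu(F^e_*\sO_X)=\frac12(1-p^{-e})\kappa(X)$. This gives (iii).
After dualizing, (iv) follows from Lemma \ref{optimal}.
\end{proof}

It remains to compare $\iota(X)$ with the cotangent bundle. We recall
the theory of inseparable morphisms of height one \cite{Ek}. Let $Y$
be a normal variety. A \emph{foliation} on $Y$ is a saturated subsheaf
$\sG\subset T_Y$ closed under brackets and $p$-th powers. Foliations
correspond to finite morphisms $h:Y\to Z$ with $Z$ normal and
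$k(Y)^p\subset k(Z)$. In codimension one,
$\Omega^1_{Y/Z}=\sG^\vee$ and there is an exact sequence
\begin{equation}\label{four}
0\to F^*\Omega^1_{Y/Z}\to h^*\Omega^1_Z\to\Omega^1_Y\to
\Omega^1_{Y/Z}\to0.
\end{equation}
If $Y$ and $Z$ are covers of $X$ and $h$ is an $X$-morphism, it
follows that
\begin{equation}\label{drop}
\kappa(Z)-\kappa(Y)=(p-1)\deg\Omega^1_{Y/Z}.
\end{equation}

\begin{lem}\label{tower}
Let $f:Y\to X$ be a positive cover, and let $N$ be the kernel of
$f^*\Omega^1_X\to\Omega^1_Y$.
\begin{itemize}
\item[(i)] We have $\kappa(X)-\kappa(Y)\le\deg N$.
\item[(ii)] If $A$ is a subsheaf of the pull-back of $N$ to a cover of
$Y$, then $(1-\frac1p)\deg A\le\kappa(X)-\kappa(Y)$.
\item[(iii)] If $\deg f>1$, then $\mx(F_*\sO_X)>0$.
\end{itemize}
\end{lem}

\begin{proof}
The sequence
$0\to N\to f^*\Omega^1_X\to\Omega^1_Y\to\Omega^1_{Y/X}\to0$ is exact.
Both the torsion and the torsion free quotient of $\Omega^1_{Y/X}$
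have nonnegative degree. This gives (i).

Let $Y_i$ be the normalization of $X$ in $K\cdot k(Y)^{p^i}$. We
obtain a tower
$$Y=Y_0\to Y_1\to\dots\to Y_m=X$$
of nontrivial morphisms of height one. Let $\Omega_i$ be the pull-back
of $\Omega^1_{Y_i/Y_{i+1}}$ to $Y$. For a function $y$ on $Y$, the
function $y^{p^i}$ lies on $Y_i$. The rule
${\rm d}y\mapsto{\rm d}(y^{p^i})$, with the second differential taken
on $Y_i$ relative to $Y_{i+1}$, defines a map
$$F^{i*}\Omega^1_{Y/X}\longrightarrow\Omega_i.$$
It is generically surjective, because the elements $y^{p^i}$ generate
$k(Y_i)$ over $K$. Hence $\Ln(\Omega_i)>0$. By \eqref{drop},
\begin{equation}\label{sum}
\kappa(X)-\kappa(Y)=(p-1)\sum_{i=0}^{m-1}\deg\Omega_i.
\end{equation}

Let $A_i\subset A$ be the kernel of the map from $A$ to the pull-back
of $\Omega^1_{Y_i}$. Then $0=A_m\subset\dots\subset A_0=A$. By
\eqref{four}, $A_i/A_{i+1}$ embeds in the pull-back of $F^*\Omega_i$.
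All quotients of this pull-back have nonnegative degree, so
$\deg(A_i/A_{i+1})\le p\deg\Omega_i$. Summing over $i$ and using
\eqref{sum}, we get (ii).

Finally, if $m\ge1$, the direct image of $\sO_{Y_{m-1}}$ is a subsheaf
of $F_*\sO_X$. By \eqref{slope} and \eqref{drop} its slope is
$\frac12(p-1)\deg\Omega_{m-1}>0$.
\end{proof}

The next lemma uses the familiar method of producing a foliation from
a gap in the slopes of the tangent sheaf (cf.\ \cite{La2}).

\begin{lem}\label{minimal}
Suppose that $\iota(X)$ is finite. For every $\eta>0$ there is a
positive cover $f:Y\to X$ with $\Lx(\Omega^1_Y)<\eta$.
\end{lem}

\begin{proof}
For $\epsilon>0$ put $s_0=0$ and $s_{i+1}=p(s_i+\epsilon)$. Choose
$\epsilon$ so small that
\begin{equation}\label{eps}
s_n<\eta-\epsilon,\qquad
2\epsilon<\Bigl(1-\frac1p\Bigr)(\eta-\epsilon).
\end{equation}
By Theorem \ref{formula}(i) there is a positive cover $f:Y\to X$ with
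$\mu(f_*\sO_Y)\ge\iota(X)-\epsilon$. By the same theorem,
\begin{equation}\label{almost}
\kappa(Y)-\kappa(Y')\le2\epsilon\quad\text{for every cover $Y'$ of $X$.}
\end{equation}
Let $W$ be a sheaf on $Y$. Since $f^*f_*W\to W$ is surjective,
$\Ln(f_*W)\le\Ln(W)$. Since $\delta(f)=0$, \eqref{both} gives
$$\mn(W)+\mu(f_*\sO_Y)\le\mn(f_*W)\le\Ln(W)+\iota(X).$$
Therefore
\begin{equation}\label{small}
\Ln(W)\ge\mn(W)-\epsilon\quad\text{for every sheaf $W$ on $Y$.}
\end{equation}

Suppose that $\Lx(\Omega^1_Y)\ge\eta$. By \eqref{small} and
\eqref{eps}, $\mn(T_Y)\le\epsilon-\eta<-s_n$. So at most $n-1$
Harder--Narasimhan slopes of $T_Y$ lie in $[-s_n,0)$, and one of the
$n$ intervals $[-s_{i+1},-s_i)$, $0\le i<n$, contains none of them.
Fix such an $i$. Let $\sG\subset T_Y$ be the step of the filtration,
possibly zero, formed by the factors of slope at least $-s_i$, and put
$M=T_Y/\sG$. Then
$$\mx(M)<-s_{i+1}<0,\qquad\deg M\le\epsilon-\eta.$$
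By \eqref{small}, $\Ln(\sG)\ge-s_i-\epsilon$. Hence both
$\sG\otimes\sG$ and $F^*\sG$ have minimal slope at least $-s_{i+1}$,
and they admit no nonzero map to $M$. The bracket induces a linear map
$\sG\otimes\sG\to M$, so $\sG$ is closed under brackets. The $p$-th
power then induces a linear map $F^*\sG\to M$, so $\sG$ is a
foliation.

Regard $\sG$ as a foliation on $Y^{1/p}$, and let $Y'$ be the
quotient, so that $Y^{1/p}\to Y'\to Y$. By \eqref{drop},
$$\kappa(Y')=\frac{\kappa(Y)-(p-1)\deg\sG}{p},$$
where $\deg\sG$ is computed on $Y$. As $\kappa(Y)=-\deg\sG-\deg M$, we
find
$$\kappa(Y)-\kappa(Y')=-\Bigl(1-\frac1p\Bigr)\deg M
\ge\Bigl(1-\frac1p\Bigr)(\eta-\epsilon).$$
This contradicts \eqref{eps} and \eqref{almost}.
\end{proof}

\begin{thm}\label{twosided}
For every smooth polarized projective variety $X$ over $k$,
$$\Bigl(1-\frac1p\Bigr)\,d(X)\le2\,\iota(X)\le d(X).$$
\end{thm}

\begin{proof}
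Choose $q$ as in (b) for $\Omega^1_X$. On $X^{1/q}$, let $A$ be the
step of the Harder--Narasimhan filtration of the pull-back of
$\Omega^1_X$ formed by the factors of positive slope. Its formation
commutes with enlarging $q$, and $d(X)=\deg A$.

For a positive cover, the sheaf $N$ of Lemma \ref{tower} has degree at
most $d(X)$. So Lemma \ref{tower}(i) and Theorem \ref{formula}(i) give
the upper bound. In particular $\iota(X)$ is finite.

For the lower bound we may assume $A\neq0$. Apply Lemma \ref{minimal}
with $\eta=\Ln(A)>0$, and enlarge $q$ so that $X^{1/q}$ dominates the
resulting cover $Y$. Since $\Lx(\Omega^1_Y)<\Ln(A)$, the map from $A$
to the pull-back of $\Omega^1_Y$ is zero. Thus $A$ lies in the
pull-back of $N$, and Lemma \ref{tower}(ii) gives
$$\Bigl(1-\frac1p\Bigr)\,d(X)\le\kappa(X)-\kappa(Y)\le2\,\iota(X).
\qedhere$$
\end{proof}

\begin{cor}\label{converse}
The following conditions on $(X,{\rm H})$ are equivalent.
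\begin{itemize}
\item[(i)] $\mx(\Omega^1_X)\le0$.
\item[(ii)] $F^*E$ is semistable for every semistable sheaf $E$.
\item[(iii)] $E\otimes E'$ is semistable for all semistable sheaves
$E$, $E'$.
\item[(iv)] $\kappa(Y)\ge\kappa(X)$ for every cover $Y\to X$.
\item[(v)] $F_*\sO_X$ has no subsheaf of positive slope.
\end{itemize}
\end{cor}

\begin{proof}
Condition (ii) says that $\iota(X)=0$. By Theorem \ref{formula}, so do
(iii) and (iv), and they imply (v). If (v) holds, the only positive
cover is the identity by Lemma \ref{tower}(iii), so $\iota(X)=0$. If
$\iota(X)=0$, then $d(X)=0$ by Theorem \ref{twosided}, which gives
(i). The implication from (i) to (ii) is the theorem of Mehta and
Ramanathan \cite[Theorem 2.1]{MR}.
\end{proof}

The supremum in \eqref{main1} can be evaluated whenever $X$ is not
covered by rational curves.

\begin{cor}\label{nonuni}
We always have $\iota(X)\ge\frac12K_X\cdot{\rm H}^{n-1}$, and equality
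holds if $X$ is not uniruled.
\end{cor}

\begin{proof}
The inequality follows from $\kappa(X^{1/q})=\kappa(X)/q$. If it is
strict, some cover $Y$ has $\kappa(Y)<0$. General complete
intersection curves for a multiple of $f^*{\rm H}$ lie in the smooth
locus of $Y$, and $K_Y$ has negative degree on them. By the criterion
of Miyaoka and Mori \cite{MM}, $Y$ is then uniruled, and hence so is
$X$.
\end{proof}

\begin{rmk}
Both constants in Theorem \ref{twosided} are optimal. If
$\Ln(\Omega^1_X)\ge0$, then $d(X)=\kappa(X)$, and $2\iota(X)=d(X)$ by
Corollary \ref{nonuni}.

For the other constant, let $L$ be a very ample line bundle on an
abelian surface and $s$ a general section of $L^p$. Then ${\rm d}s$
has finitely many zeros, so the surface $z^p=s$ is normal. Its
canonical sheaf is the pull-back of $L^{p-1}$, and its sheaf of
differentials relative to the abelian surface is the pull-back of
$L^{-1}$. A resolution $X$ of it is not uniruled. Up to exceptional
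divisors, $K_X=(p-1)L$ and $\Omega^1_X$ has a line subsheaf of class
$pL$. Take ${\rm H}=mL+{\rm H}_0$ with ${\rm H}_0$ ample on $X$. By
Corollary \ref{nonuni}, with intersection numbers taken on $X$,
$$2\iota(X)=m(p-1)L^2+O(1),\qquad d(X)\ge mpL^2+O(1).$$
Together with Theorem \ref{twosided}, this shows that
$2\iota(X)/d(X)$ tends to $1-1/p$ as $m\to\infty$.
\end{rmk}

\begin{thebibliography}{JRXY}

\bibitem[Ek]{Ek} T. Ekedahl, \emph{Foliations and inseparable
morphisms}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math.
\textbf{46}, Part 2 (1987), 139--149.

\bibitem[JLR]{JLR} E. Jovinelly, B. Lehmann and E. Riedl,
\emph{Globally $F$-regular varieties are rationally chain connected},
arXiv:2611.25068.

\bibitem[JRXY]{JRXY} K. Joshi, S. Ramanan, E. Z. Xia and J.-K. Yu,
\emph{On vector bundles destabilized by Frobenius pull-back}, Compos.
Math. \textbf{142} (2006), 616--630.

\bibitem[Ki]{Ki} A. D. King, \emph{Moduli of representations of finite
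dimensional algebras}, Quart. J. Math. \textbf{45} (1994), 515--530.

\bibitem[KS]{KS} Y. Kitadai and H. Sumihiro, \emph{Canonical
filtrations and stability of direct images by Frobenius morphisms},
Tohoku Math. J. \textbf{60} (2008), 287--301.

\bibitem[LP]{LP} H. Lange and C. Pauly, \emph{On
Frobenius-destabilized rank-2 vector bundles over curves}, Comment.
Math. Helv. \textbf{83} (2008), 179--209.

\bibitem[La1]{La} A. Langer, \emph{Semistable sheaves in positive
characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem[La2]{La2} A. Langer, \emph{Generic positivity and foliations
in positive characteristic}, Adv. Math. \textbf{277} (2015), 1--23.

\bibitem[MP]{MP} V. B. Mehta and C. Pauly, \emph{Semistability of
Frobenius direct images over curves}, Bull. Soc. Math. France
\textbf{135} (2007), 105--117.

\bibitem[MR]{MR} V. B. Mehta and A. Ramanathan, \emph{Homogeneous
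bundles in characteristic $p$}, Algebraic geometry---open problems,
Lecture Notes in Math. \textbf{997} (1983), 315--320.

\bibitem[MM]{MM} Y. Miyaoka and S. Mori, \emph{A numerical criterion
for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem[RR]{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on
the instability flag}, Tohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem[SB1]{SB1} N. I. Shepherd-Barron, \emph{Unstable vector
bundles and linear systems on surfaces in characteristic $p$}, Invent.
Math. \textbf{106} (1991), 243--262.

\bibitem[SB2]{SB2} N. I. Shepherd-Barron, \emph{Semi-stability and
reduction mod $p$}, Topology \textbf{37} (1998), 659--664.

\bibitem[Su1]{Su1} X. Sun, \emph{Remarks on semistability of
$G$-bundles in positive characteristic}, Compositio Math.
\textbf{119} (1999), 41--52.

\bibitem[Su2]{Su} X. Sun, \emph{Direct images of bundles under
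Frobenius morphism}, Invent. Math. \textbf{173} (2008), 427--447.

\bibitem[To]{To} B. Totaro, \emph{Tensor products in $p$-adic Hodge
theory}, Duke Math. J. \textbf{83} (1996), 79--104.

\end{thebibliography}

\end{document}
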